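# Completeness in the Liouville sense of three quartic Hénon-Heiles Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conte, Musette and Verhoeven integrated the quartic Hénon-Heiles Hamiltonians 1:6:1, 1:6:8 and 1:12:16, and concluded that any further autonomous term destroys the Painlevé property. We solve the corresponding problem for Liouville integrability. The terms of degree less than four in the potential may form an arbitrary rational function, and the second invariant may be an arbitrary algebraic function. We prove that an integrable potential is then either separable in Cartesian or parabolic coordinates, or a member of one of three explicit families with an invariant of degree four. In particular, the generic 1:6:1 and 1:6:8 Hamiltonians accept no rational term decaying faster than their inverse square terms, while the generic 1:12:16 Hamiltonian accepts exactly one.

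*Keywords*: Hénon-Heiles Hamiltonian, Liouville integrability, completeness, rational potential, resonance.

## 1. Introduction

The model of stellar motion of Hénon and Heiles [5] has given its name to a class of planar Hamiltonians, whose potential is a cubic or quartic polynomial supplemented with inverse square terms. The quartic cases 1:6:1, 1:6:8 and 1:12:16 were integrated with hyperelliptic functions by Conte, Musette and Verhoeven [2]. They inferred that these Hamiltonians are *complete*: an additional autonomous term destroys the Painlevé property.

The loss of that property does not imply the loss of the second invariant. To prove that a term destroys Liouville integrability, one must exclude invariants of every degree in the momenta. Direct searches [6, 8, 12, 13] fix this degree in advance. The theories of Ziglin [20] and of Morales-Ruiz and Ramis [11] do not, but they give necessary conditions along a particular solution. They have mostly been applied to homogeneous potentials [10], or to sums of a few homogeneous terms (see [17] for recent work). We know of no earlier classification in which both the rational perturbation and the degree of the invariant are arbitrary. We obtain one here for the three Hamiltonians integrated in [2].

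In section 2 we define integrability, and in section 3 we state the result.

In section 4 we describe the level sets of the three homogeneous systems.

Section 5 is the main step. It shows that an invariant of any degree produces a formal invariant of degree four.

In sections 6 and 7 we solve the resulting equations for the potential.

## 2. Integrability and polynomial invariants

All variables and constants are complex. We write
$$H=T+V(x,y),\qquad T=\tfrac12(p_x^2+p_y^2),\qquad L=yp_x-xp_y,$$
with $q=(x,y)$ and $V$ rational. We call $H$ *integrable* if it has a first integral which is algebraic in $(q,p)$ and independent of $H$. We use three conventions.

1. A function on phase space is *polynomial* if it is polynomial in $p$ with coefficients rational in $q$. Its *degree* is its degree in $p$, and its *symbol* is its part of highest degree. A bar denotes the substitution $p\to-p$, and *even* refers to this substitution.
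2. The degree of a rational function of $q$ is the degree of its numerator minus that of its denominator.
3. The *weights* of $q$ and $p$ are 1 and 2. Homogeneity refers to these weights.

If $\Psi$ is polynomial of degree $N$ and $\{H,\Psi\}$ has degree at most $N$, the symbol of $\Psi$ is a Killing tensor, that is, a polynomial in $p_x,p_y,L$. Hence
$$\text{every term of this symbol has weight at least }2N. \tag{1}$$

**Lemma 1.** *An integrable $H$ has an even polynomial first integral $F$ independent of $H$.*

*Proof* (compare [9]). The coefficients of the minimal polynomial of an algebraic integral are rational integrals, and one of them is independent of $H$. Write it as $u(q)A/B$ with $A,B$ coprime in $\mathbb C(q)[p]$. Normalize the symbols of $A,B$ to lie in $\mathbb C[q,p]$ and to have no factor depending on $q$ alone.

Since $A$ divides $\dot A$, we have $\dot A=(\ell(q)\cdot p+m_A(q))A$. The symbol satisfies $p\cdot\nabla A_N=(\ell\cdot p)A_N$. By Gauss's lemma $\ell$ is polynomial in $q$, and the degrees in $q$ force $\ell=0$. The same holds for $B$. Then $\dot u/u=m_B-m_A$, so $u$ is constant and $m_A=m_B$.

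Thus $A\bar B$ and $B\bar B$ are polynomial integrals. One of them, $G$, is independent of $H$, and so is one of $G+\bar G$ and $G\bar G$. ∎

## 3. The three Hamiltonians and their extensions

The leading potentials $V_0$, the second invariants $k$ of $H_0=T+V_0$ [3, 15], and the weights $\nu$ of $k$ are as follows. A constant factor in $V_0$ can be scaled away.

| Case | $V_0$ | $k$ | $\nu$ |
|---|---|---|---|
| 1:6:1 | $x^4+6x^2y^2+y^4$ | $p_xp_y+4xy(x^2+y^2)$ | 4 |
| 1:6:8 | $8x^4+6x^2y^2+y^4$ | $(p_y^2+4x^2y^2+2y^4)^2+4y^2(yp_x-2xp_y)^2$ | 8 |
| 1:12:16 | $16x^4+12x^2y^2+y^4$ | $Lp_y+4xy^2(2x^2+y^2)$ | 5 |

Parabolic coordinates are defined by $x=(\xi^2-\eta^2)/2$, $y=\xi\eta$. Their momenta are $\pi_1,\pi_2$, and $\rho=\xi^2+\eta^2$.

**Theorem.** *Let $V$ be rational, with $\deg(V-V_0)\le3$. Then $H$ is integrable if and only if $V$ is one of the following potentials, up to a translation, an additive constant and, in the 1:6:1 case, the exchange of $x$ and $y$.*

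1. *Case 1:6:1. Either $V=f_+(x+y)+f_-(x-y)$, or*
$$V=V_0+\Omega(x^2+y^2)+\gamma x+\frac{\alpha}{x^2}+\frac{\beta}{y^2}+\frac{\delta}{(x+y)^2}+\frac{\delta}{(x-y)^2},\qquad \alpha\gamma=(\alpha-\beta)\delta=0. \tag{2}$$

2. *Case 1:6:8.*
$$V=V_0+\Omega(4x^2+y^2)+\gamma x+\frac{\alpha}{x^2}+\frac{\beta}{y^2}+\frac{\delta}{y^6},\qquad \alpha\gamma=\gamma\delta=0. \tag{3}$$

3. *Case 1:12:16. Either $\rho V=f_1(\xi)+f_2(\eta)$, or*
$$V=V_0+\Omega(4x^2+y^2)+\frac{\alpha}{x^2}+\frac{\beta}{y^2}+\delta\,\frac{4x^2+y^2}{y^6}. \tag{4}$$

*In each case there is a second invariant of degree at most four.*

The new assertion is that this list is exhaustive, and we claim no priority for its individual members. Potentials of the form (2) occur among the systems of Inozemtsev and of Ochiai and Oshima [7, 13]. For (3), see [4, 6].

The Hamiltonians of [2] are (2) with $\gamma=\delta=0$, (3) with $\alpha=\delta=0$, and (4) with $\delta=0$.

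**Corollary.** *Take one of these three Hamiltonians, with respectively $(\alpha,\beta)\ne(0,0)$, $\gamma\ne0$, $\alpha\ne0$. Add to it a nonzero rational function of $q$ of degree at most $-3$. The result is not integrable, with the single exception of the term $\delta(4x^2+y^2)/y^6$ in the 1:12:16 case.*

*Proof.* Since there are no cubic terms, the translation in (2)–(4) must be zero. The same holds in the parabolic alternative, where a nonzero translation would give $H_0$ an invariant with symbol $(ap_x+bp_y)p_y$, contrary to Lemma 3(i) below. The terms of degree at least $-2$ then exclude the separable alternatives and fix every parameter except the $\delta$ of (4). ∎

## 4. The homogeneous systems

A *fibre* is a level set $H_0=E$, $k=\kappa$ with $(E,\kappa)\neq(0,0)$. A *line* is a line through the origin of the $q$-plane, or the hypersurface above it. Such a hypersurface is never invariant. An orbit contained in it is a straight line motion, along which $\nabla V_0$ is radial. The lines carrying such motions are

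- 1:6:1: $xy=0$, where $k=0$, and $x=\pm y$, where $k=\pm H_0$;
- 1:6:8: $y=0$, where $k=0$; $x=0$, where $k=4H_0^2$; and the two *exceptional lines* $5x^2+2y^2=0$;
- 1:12:16: $xy(2x^2+y^2)=0$, where $k=0$.

No component of a fibre lies in a line. In the cases 1:6:1 and 1:12:16 we denote by $Z$ the irreducible hypersurface $k=0$. In the case 1:6:8 we take $Z$ empty.

**Lemma 2.** *A fibre $S$ is irreducible or has two components exchanged by $p\to-p$, and $dH_0\wedge dk\neq0$ generically on $S$. The fibres in $Z$ are irreducible. If $S\not\subset Z$, a rational first integral $\varphi$ on a component of $S$ is constant as soon as it is locally bounded outside finitely many nonexceptional lines.*

*Proof.* The first two assertions are read off the parametrizations below. For the last one, note that the polar curves of $\varphi$ are invariant.

*Case 1:6:1.* In the variables $x\pm y$ the fibre is a product of two curves $C_i:\ \dot X_i^2=X_i^4+e_i$, with $e_{1,2}$ proportional to $E\pm\kappa$.

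If $e_1e_2\ne0$, its completion is a torus with a linear flow, and the curves at infinity are not invariant. If moreover $e_1\ne e_2$, no invariant curve lies in a line. So $\varphi$ has no pole and is constant.

If $e_2=0$, then $C_2$ has two components, $X_2$ is homographic in $t$, and $X_1$ is elliptic. The generic orbit is then Zariski dense in its component. The case $e_1=0$ is the same.

*Case 1:6:8.* We use the known link with 1:6:1 [1, 16]. Change the sign of $V_0$ by $p\to ip$. Then $k=G_+G_-$, where
$$G_\pm=p_y^2-4x^2y^2-2y^4\pm2y(yp_x-2xp_y),\qquad \dot G_\pm=\mp4xG_\pm .$$
With $z=p_y/y$ and $w_\pm^2=G_\pm/y^2$, one finds
$$\dot w_\pm=-(z\pm2x)w_\pm,\qquad \ddot w_\pm=\tfrac12(w_\pm^2+3w_\mp^2)w_\pm .$$
The functions $X_{1,2}=(w_+\pm w_-)/2$ describe curves $C_{1,2}$ as above, with $e_{1,2}=2E\pm\sqrt\kappa$ and $\sqrt\kappa=y^2w_+w_-$.

For $\kappa\neq0$, the fibre is therefore birational to the double cover $y^2=\sqrt\kappa/(X_1^2-X_2^2)$ of $C_1\times C_2$, modulo $(X_1,X_2)\to(-X_1,-X_2)$. The functions $q,p$ have poles only on $X_1=\pm X_2$ and at infinity. If $e_1e_2\neq0$, these curves are not invariant, and the previous argument applies to the trace and norm of $\varphi$. If $e_1e_2=0$, the generic orbit is again dense.

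For $\kappa=0$, the component $G_+=0$ is described by the elliptic function $w=w_-$ and by $\zeta=-z-2x$, with $4y^2=2\zeta\dot w/w-w^2$. The equation $\dot\zeta+\zeta^2=\frac32w^2$ has the solutions $\zeta=\dot\psi/\psi$, $\psi=w+(t-t_0)\dot w$. They are transcendental over $\mathbb C(w,\dot w)$, so the generic orbit is dense.

*Case 1:12:16.* The fibre is covered by the product of the irreducible curves
$$\tfrac12\pi_1^2=\kappa+E\xi^2-\xi^{10},\qquad \tfrac12\pi_2^2=-\kappa+E\eta^2-\eta^{10}, \tag{5}$$
and the orbits satisfy $d\xi/\pi_1=d\eta/\pi_2=d\tau$, where $dt=\rho\,d\tau$. On the product of the smooth complete models, the curves at infinity are not invariant. For $\kappa\ne0$, a polar curve of $\varphi$ must therefore lie in $\rho=0$.

Such a curve passes through a point $\xi=\eta=\infty$. Near this point the orbits are the curves $z_1^4-z_2^4=c$, in local coordinates asymptotically proportional to $1/\xi$ and $1/\eta$. They are connected for $c\neq0$, so $\varphi$ is a function of $c$. It thus has a pole on all four branches of $c=0$. At most two of these lie in $\rho=0$, a contradiction. ∎

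**Lemma 3.** *(i) A homogeneous polynomial first integral of $H_0$ belongs to $\mathbb C[H_0,k]$.*

*(ii) Let $\Phi$ be rational, even and homogeneous, and let $\{H_0,\Phi\}$ be polynomial with no pole on an exceptional line. Then there are a homogeneous $g\in\mathbb C(H_0,k)$ and an integer $\ell\ge0$ such that $k^\ell(\Phi-g)$ is polynomial, with no pole on an exceptional line. In the case 1:6:8 one can take $\ell=0$.*

*Proof.* (i) The integral has no poles, since lines are not invariant. By Lemma 2 it is constant on the generic fibre. So it is a rational function of $H_0,k$, and it can have no denominator.

(ii) A polar line of $\Phi$ is also polar for $\{H_0,\Phi\}$, so it is not exceptional. Any other irreducible polar hypersurface $P=0$ is invariant. Its cofactor $\dot P/P$ has weight 1, hence does not contain $p$, and $P\bar P$ is a first integral. By (i), $P$ divides $b(H_0,k)$ for some irreducible homogeneous polynomial $b$.

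Let $b\neq k$, and let $m$ be the order of the pole. By Lemma 2 and evenness, $b^m\Phi$ is constant on each fibre in $b=0$. By homogeneity it equals there a monomial $cH_0^ak^{a'}$, which we can choose with $a\ge0$ and $a'\in\mathbb Z$. Subtracting $cH_0^ak^{a'}/b^m$ lowers $m$ and creates poles only on $k=0$.

In the case 1:6:8 we finally treat $b=k$ in the same way. The coefficient is then $cH_0^a$. We have $a\ge0$, because it is the restriction of a polynomial and $H_0$ has zeros on $k=0$ above a generic $q$. ∎

## 5. Reduction to an invariant of degree four

Assume that $H$ is integrable, and take $F$ from Lemma 1. Expansion at infinity gives
$$H_\varepsilon=\varepsilon^4H(q/\varepsilon,p/\varepsilon^2)=T+\sum_{j\ge0}\varepsilon^jV_j,\qquad \deg V_j=4-j,$$
and similarly $F_\varepsilon=\sum_{j\geq0}\varepsilon^jF_j$. The poles of the $V_j$ lie on the lines given by the asymptotic directions of the polar curves of $V$.

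By Lemma 3, $F_0=f(H_0,k)$ with $f$ a polynomial. If $f_k=0$, we subtract from $F$ a multiple of a power of $H$, as in [20]. This lowers the weight of $F_0$, so after finitely many steps $f_k\ne0$. The equation $F_\varepsilon=f(H_\varepsilon,J)$ then defines a series
$$J=k+\varepsilon J_1+\varepsilon^2J_2+\cdots,\qquad \{H_\varepsilon,J\}=0,$$
with rational, even, homogeneous coefficients.

A *formal invariant* is a series $\sum\varepsilon^jg_j(H_\varepsilon,J)=\sum\varepsilon^jK_j$ with rational $g_j$, homogeneous when $\varepsilon$ has weight 1. It satisfies
$$\{H_0,K_j\}=-\sum_{i=1}^j\{V_i,K_{j-i}\}. \tag{6}$$
If $K_0,\dots,K_{j-1}$ are polynomial, so is the right side. Subtracting $\varepsilon^jg(H_\varepsilon,J)$ replaces $K_j$ by $K_j-g$ and leaves the previous coefficients unchanged.

**Proposition.** *There is a formal invariant $K$ whose coefficients are all polynomial of degree at most four. Its leading term is $k$ in the case 1:6:8, and $k^2$ otherwise. At $\varepsilon=1$, its part of degree four is*
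$$p_x^2p_y^2\ \ (1{:}6{:}1),\qquad p_y^4\ \ (1{:}6{:}8),\qquad (Lp_y-cT)^2\ \ (1{:}12{:}16),$$
*the last after a translation, with $c$ a constant.*

Once the $K_j$ are polynomial, (1) and (6) show by induction that their degree is at most four, and at most two when their weight is less than 8. The main task is therefore to remove their poles.

### 5.1. The case 1:6:8

By Lemma 3 and induction, it suffices to show that no $V_j$ has a pole on an exceptional line. We use a reflection argument, whose quantum counterpart is in [19].

Let $N$ be the degree of $F$. The weight of $F_0$ is twice its degree, so (1) shows that the symbol of $F$ is exactly $f(T,p_y^4)$.

Let $\Gamma$ be a nonisotropic polar curve of $V$. Near a generic point take the arc length $\sigma$ and the normal distance $n$ as coordinates, so that $V=v(\sigma)n^{-m}+\cdots$. Give $n$ the order 2 and both momenta the order $-m$. The part of lowest order of the flow is the motion with Hamiltonian $p_n^2/2+vn^{-m}$, with $\sigma,p_\sigma$ frozen. The part of lowest order of $F$ is thus a polynomial in this Hamiltonian and $p_\sigma$. Its order is $-mN'$, where $N'$ is its degree. This order cannot exceed $-mN$, so $N'=N$. Hence the symbol of $F$ on $\Gamma$ is even in $p_n$.

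Suppose that a polar curve has the asymptotic direction of an exceptional line, whose slope is $\tan\theta=\pm i\sqrt{5/2}$. This curve is not isotropic. In the limit at infinity, $f(T,p_y^4)$ is invariant under reflection in that line. It is also even in $p_y$, hence invariant under the rotation of angle $2\theta$. But $e^{2i\theta}=(1\mp\sqrt{5/2})/(1\pm\sqrt{5/2})$ is not a root of unity. So $f(T,p_y^4)$ depends on $T$ only, contrary to $f_k\ne0$.

### 5.2. The resonance in the two other cases

Here Lemma 3 leaves poles on $Z$. We determine their form by a normal form near a closed orbit, following the treatment of resonances by Bohlin and Poincaré [14].

Let $s$ be the time of the flow of $k$. We need a closed loop on a complex orbit in $Z$ along which the return map of $H_0$ is
$$(s,k)\mapsto(s+\sigma(E,k),k),\qquad \sigma(E,0)=0,\quad \sigma_k(E,0)\neq0. \tag{7}$$

In the case 1:6:1, take a common period of the two oscillators. Then $\sigma$ is proportional to $(E+k)^{-1/4}-(E-k)^{-1/4}$, which is odd in $k$.

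In the case 1:12:16 we have $ds=d\xi/\pi_1-d\eta/\pi_2$. Take $E=1$, and let $\lambda=\xi^2$ go twice around $[-1,1]$, leaving $\pm i$ outside. By (5), the period $\sigma$ of $d\xi/\pi_1$ is proportional to $\oint\lambda^{-1}(1-\lambda^4+k/\lambda)^{-1/2}d\lambda$. On this contour $v=\sqrt{1-\lambda^4}$ is odd in $\lambda$, so $\sigma(1,0)=0$. Thus $\tau$ describes a closed path. If $\eta\ne0$ is small enough, it is holomorphic in a disc containing that path, and the loop closes. Finally, the exact forms $d(\lambda^{-1}/v)$ and $d(\lambda^3/v)$ give
$$\oint\frac{d\lambda}{\lambda^2v^3}=-\frac32\oint\frac{\lambda^2d\lambda}{v}\neq0,$$
which proves (7).

In both cases a generic choice of the loop avoids the polar lines of the $V_j$ and $F_j$. Take a transversal section with coordinates $(E,s,k)$, where $E$ is now the value of $H_\varepsilon$. Let $\mathcal O$ be the ring of holomorphic functions of $(E,s)$ on a small polydisc. The return map of $H_\varepsilon$ is holomorphic in $\varepsilon$ and preserves $E$, $ds\wedge dk$ and $F_\varepsilon$.

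Give $k$ the order 1 and $\varepsilon$ the order 2. On $\mathcal O[[k,\varepsilon]]$ the return map differs from the identity by an operator which raises the order. Its logarithm is therefore defined, and is a Hamiltonian vector field (the classical formal interpolation, see [18]). Its Hamiltonian reduces to $\int\sigma\,dk$ at $\varepsilon=0$. It commutes with $F_\varepsilon$, hence with every formal invariant.

By the formal Morse lemma, this Hamiltonian equals $\tilde k^2+\mathcal M$, up to a factor and an additive term depending on $E,\varepsilon$ only. Here $\tilde k=k+O(k^2)+O(\varepsilon)$ is a regular coordinate, independent of $s$ at $\varepsilon=0$. The series $\mathcal M\in\varepsilon\mathcal O[[\varepsilon]]$ is either zero or equal to $\varepsilon^rM_0+\cdots$ with $\partial_sM_0\ne0$.

The lowest coefficient of a series commuting with $\tilde k^2+\mathcal M$ is independent of $s$. By successive subtractions, every formal invariant therefore has the form
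$$\sum_{i\ge0}\ \sum_{n\ge n_i}g_{in}(E)\,\varepsilon^i(\tilde k^2+\mathcal M)^{n/2}. \tag{8}$$
A term with $n<0$ first has a pole at order $\varepsilon^i$, and this pole is independent of $s$. A term with $n=2l-1>0$ first has a pole at order $\varepsilon^{i+lr}$, a nonzero multiple of $g_{in}M_0^l/\tilde k$. The other terms have none. These first poles cannot cancel, since the powers of $M_0$ are linearly independent over functions of $E$. We obtain the following.

**Lemma 4.** *Let $K_j$ be the first coefficient of a formal invariant with a pole on $Z$. Its polar part is a function of $(E,k)$ plus $\Pi(M_0)/k$, where $\Pi$ is a polynomial with coefficients depending on $E$, and $j\ge r\deg\Pi$. The term $\Pi$ is absent if $\mathcal M=0$. In the case 1:6:1 with $K_0=k^2$, the inequality is strict.*

The last assertion holds because $\sigma$ is odd, so that $g_{0n}=0$ for odd $n$.

### 5.3. Removal of the poles

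*First step.* We make $J_1,J_2,\dots$ polynomial as long as possible. Lemma 3 removes the poles outside $Z$. Suppose that the leading coefficient of the pole on $Z$ is independent of $s$. The fibres of $Z$ being irreducible, this coefficient is $cH_0^a$, with $a\ge0$ as in Lemma 3. It can be subtracted.

If the process never stops, we take $K=J^2$. Otherwise, by (8), it stops at order $r$ with
$$J_r=\frac{\Psi}{2k},\qquad M:=\Psi|_Z=M_0+c(E),$$
where $\Psi$ is polynomial of weight $2\nu-r$. By (1), the $J_i$ with $i<r$ have degree at most two, so $\{H_0,\Psi\}$ has degree at most three. By (1) again, $\deg\Psi\le2$, except perhaps if $\nu=5$ and $r\le2$.

This exception does not occur. The orbits through $q=0$ are dense in $Z$. If $r\le2$, the terms of $\Psi$ of degree 0 and 2 tend to zero at the origin along a generic such orbit. So $M$ equals a constant quartic form, possibly zero, in the momentum at the origin. On $Z$, equations (5) give
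$$\xi^{-4}=E^{-1/2}\cosh\big(4\sqrt{2E}(\tau-\tau_1)\big),$$
and the same formula for $\eta$ with a constant $\tau_2$. The origin is reached as $\tau\to-\infty$, with
$$p=\sqrt{2E}\,\frac{(1-v^2,\,2v)}{1+v^2},\qquad v=\lim\eta/\xi .$$
A turn around a zero of $\xi^{-4}$ multiplies $\xi$ by $\pm i$ and leaves $\eta$ unchanged. At fixed $E$, the rational function $M(v)$ is thus invariant under $v\to iv$. Its only possible poles are $\pm i$, so it is constant. This contradicts $\partial_sM\ne0$.

*Second step.* Put $K=J^2$. Its coefficients are polynomial up to order $r$ included. Let $j>r$ be the first order at which this fails. By Lemmas 3 and 4 we may assume that $kK_j$ is polynomial. Its restriction to $Z$ is
$$\varphi=\sum_{l=0}^{d}c_l(E)M^l,\qquad j\ge dr .$$
Repeated application of the rational derivation $\{k,\cdot\}/\{k,M\}$ shows that the $c_l$ are rational and homogeneous. Hence $c_l$ is a constant times $H_0^{a_l}$, with $a_l$ an integer, and
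$$4a_l=3\nu-j-l(2\nu-r)\le\nu(3-2l),$$
with strict inequality if $\nu=4$. For $\nu=4$ and for $\nu=5$, this gives $a_l+l\le0$ whenever $l\ge2$.

The terms with $l\le1$ and $a_l\ge0$ are removed by subtracting multiples of $\varepsilon^jH_\varepsilon^{a_0}/J$ and $\varepsilon^{j-r}H_\varepsilon^{a_1}J$. The previous coefficients remain polynomial. The second correction can occur only finitely often, since $j-r+4a_1=\nu$.

All remaining terms have $a_l+l\le0$. For generic $q$, the curve $k=0$ in the $p$-plane is a hyperbola with nonisotropic asymptotes. At infinity on it, $|H_0|$ is of the order of $|p|^2$ and $M=O(|p|^2)$. So the polynomial $\varphi$ is bounded on the hyperbola, hence constant on it. It is then a first integral depending on $q$ only, that is, a constant. The constant term having been removed, $\varphi=0$ and $K_j$ is polynomial.

It remains to find the part of degree four when $\nu=5$. It comes from the orders $j\le2<r$. The only correction of $J^2$ at these orders is a multiple of $\varepsilon H_\varepsilon J$, and we complete the square with a multiple of $\varepsilon^2H_\varepsilon^2$. The part of degree four is then $(Lp_y+Q)^2$, where $Q$ is a constant quadratic form. A translation adds to $Lp_y$ any combination of $p_xp_y$ and $p_y^2$, and reduces $Q$ to $-cT$. The Proposition is proved. ∎

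From now on $\varepsilon=1$. Formal series are series of rational homogeneous terms of decreasing degree, and $\theta_x=x\partial_x$, etc.

## 6. Classification in the 1:6:1 and 1:6:8 cases

### 6.1. The case 1:6:1

The terms of degree three in $\{H,K\}=0$ give
$$K=(p_xp_y+w)^2+2A(x)p_y^2+2B(y)p_x^2+4AB+D,$$
$$V=A+B+f_+(x+y)+f_-(x-y),\qquad w=f_+(x+y)-f_-(x-y).$$
The linear terms give $D_x=2wB'+4Bw_y$ and $D_y=2wA'+4Aw_x$. Their compatibility condition is the functional equation of type $B_2$ (see [13]),
$$(B''-A'')w+3(B'w_y-A'w_x)+2(B-A)w_{xx}=0. \tag{9}$$

The third derivatives of $A,B,f_\pm$ are combinations of derivatives of $V$, hence rational. Logarithmic singularities on distinct straight lines cannot cancel in $V$, so $A,B,f_\pm$ are rational.

Let $(ax^n,by^n)\ne(0,0)$, with $n\le3$, be the leading term of $(A,B)$ at infinity. Since $w=4xy(x^2+y^2)+\cdots$, equation (9) gives
$$(n+2)\Big[ax^{n-1}y\big((n+6)x^2+ny^2\big)-by^{n-1}x\big((n+6)y^2+nx^2\big)\Big]=0 .$$
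Hence $n=-2$, or $n=0$ and $a=b$. The latter term is removed by subtracting a multiple of $H$ from $K$. So $A$ and $B$ have degree at most $-2$.

If $A=B=0$, the potential is separable. Otherwise we may assume that $B$ has a pole $y_0$, of order $m$. The most singular term of (9) gives $w(x,y_0)=0$. After a translation, $y_0=0$ and $f_+=f_-=:f$. A second pole would make $f$ periodic, which is impossible. Since $w=2f'(x)y+\cdots$, the next term gives $m(m+1)-3m=0$. Thus $B=\beta/y^2$ with $\beta\neq0$. In the same way, either $A=0$, or after a translation $A=\alpha/x^2$ and $f$ is even. Equation (9) becomes
$$\beta y^{-4}(\theta_y-1)(\theta_y-3)w=\alpha x^{-4}(\theta_x-1)(\theta_x-3)w . \tag{10}$$

If $\alpha=0$, this means $f^{(5)}=0$, and a translation of $x$ removes the cubic term of $f$.

If $\alpha\neq0$, equation (10) must hold for each term $z^n$ of the expansion of $f(z)$. It does for $n=4,2,0$. For $n<0$, expansion in $y/x$ turns it into
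$$\beta(n-2i-1)(n-2i-3)=\alpha(2i+3)(2i+5),\qquad i=0,1,2,\dots,$$
that is, $\alpha=\beta$ and $n=-2$. This gives (2).

Conversely, (9) holds for the potentials (2). The closed form $dD$ has no component of weight zero, so Euler's formula gives a rational $D$.

### 6.2. The case 1:6:8

Write $K=p_y^4+Ap_x^2+Bp_xp_y+Cp_y^2+D$. The terms of degree three give
$$A=A(y),\quad B=b(y)-xg,\quad C=\tfrac12x^2g'-xb'+c(y),\quad 4V=C+u(x),$$
where $g=A'=16y^3+\cdots$ and $u=\sum_{n\le4}u_nx^n$, with $u_4=32$. The linear terms give $D_x=2AV_x+BV_y$ and $D_y=BV_x+2CV_y$, with compatibility condition
$$3gV_x-3C_xV_y+2(A-C)V_{xy}+B(V_{yy}-V_{xx})=0 .$$
The coefficients of $x^3,x^2,x,1$ and of the negative powers of $x$ are
$$gg'''+5g'g''=1536g, \tag{11}$$
$$gb'''+4g'b''+\tfrac72g''b'+(\tfrac12g'''-384)b+15u_3g=0, \tag{12}$$
$$gc''+3g'c'+2g''c=4gg'+8u_2g+2Ag''-5b'b''-bb'''-6u_3b, \tag{13}$$
$$3g(u_1-b')+3b'c'+2(c-A)b''+b(c''-g'-2u_2)=0, \tag{14}$$
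$$(n+2)u_ng=(n+1)u_{n+1}b\qquad(n\le-1). \tag{15}$$

The function $g''=4V_{xxy}$ is rational. By (11), so is $R=g'/g$, and hence so is $g=g''/(R'+R^2)$. At a pole of order $m$, the leading coefficient of (11) is proportional to $m(m+1)(6m+2)\ne0$. So $g$ is a cubic polynomial. After a translation removing its term in $y^2$, (11) gives $g=16y^3$. Subtracting a multiple of $H$ gives $A=4y^4$.

By (15), $u_{-1}=0$. If $u_{-2}=0$, then $u$ is a polynomial, and a translation of $x$ makes $u_3=0$. If $u_{-2}\ne0$, then $b$ is a multiple of $g$, and a translation of $x$ makes $b=0$. In that case $u_n=0$ for $n<-2$, and $u_3=0$ by (12). In both cases, (12) and (13) become
$$(\theta_y-1)(\theta_y+3)(\theta_y+7)b=0,$$
$$16y(\theta_y+2)(\theta_y+6)c=3840y^5+128u_2y^3-5b'b''-bb''' .$$

Suppose that the lowest power in $b$ is $y^m$, with $m=-3$ or $-7$. The lowest power in $c$ is then $y^n$, with $n=2m-4$. The most singular term of (14) has the factor $3mn+2m(m-1)+n(n-1)>0$, a contradiction. Hence
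$$b=-4\gamma y,\qquad c=4y^4+\tfrac14u_2y^2+4\beta y^{-2}+4\delta y^{-6},$$
and (14) reduces to $u_1=\gamma\delta=0$. With $u_2=16\Omega$ and $u_{-2}=4\alpha$, this is (3).

Conversely, these values solve (11)–(15), and $D$ is rational for the same reason as before.

## 7. Classification in the 1:12:16 case

We work in parabolic coordinates (conformal coordinates are used for quartic invariants in [8]). Put $W=\rho V$ and $h=\pi_2^2/2-\eta^2H$. The symbol of $h$ is $-Lp_y$, so
$$K=(h+cH)^2+ah+bH+e+u\,\pi_1\pi_2,$$
where $a,b,e,u$ are formal series in $\xi,\eta$. With a prime for $d/d\tau$, we have
$$\pi_1'=2\xi H-W_\xi,\quad \pi_2'=2\eta H-W_\eta,\quad h'=-\pi_2W_\eta,\quad \pi_1^2=2(\xi^2H-h-W).$$
The equation $K'=0$ is therefore equivalent to
$$\begin{aligned}a_\xi&=-2u_\eta,& a_\eta&=2W_\eta+2u_\xi,\\ b_\xi&=-2\eta(\eta u)_\eta,& b_\eta&=2cW_\eta-2\xi(\xi u)_\xi,\\ e_\xi&=uW_\eta,& e_\eta&=aW_\eta+2Wu_\xi+uW_\xi .\end{aligned} \tag{16}$$
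The three compatibility conditions are
$$u_{\xi\xi}+u_{\eta\eta}=-W_{\xi\eta}, \tag{17}$$
$$(\theta_\xi-\theta_\eta)(\theta_\xi+\theta_\eta+2)u=cW_{\xi\eta}, \tag{18}$$
$$u(W_{\eta\eta}-W_{\xi\xi})+3u_\eta W_\eta-3u_\xi W_\xi-2Wu_{\xi\xi}-aW_{\xi\eta}=0. \tag{19}$$

Suppose first that $H$ has a local quadratic invariant whose symbol is not a multiple of $T$. The leading part of this symbol yields a polynomial invariant of $H_0$. By Lemma 3(i), the symbol is proportional to $Lp_y$ plus a constant form. After a translation it is a combination of $Lp_y$ and $T$, and then $W_{\xi\eta}=0$. This is the separable alternative, which we now exclude. In particular $u\ne0$.

*Step 1: $u$ and $a$ are rational.* By the first line of (16), (17) and (18), the vector $Y=(a,u,u_\xi,u_\eta,u_{\xi\eta})$ satisfies a system $dY=\mathcal AY+\mathcal B$ with rational coefficients. The homogeneous system is flat, since the Killing tensors modulo $T$ provide five independent solutions.

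Consider the space of rational row vectors $\ell$ such that $\ell Y$ is rational. It is stable under $\ell\mapsto d\ell+\ell\mathcal A$, and it contains the vector given by (19). If it were a proper subspace, its annihilator would contain a nonzero local solution of $dY=\mathcal AY$. This solution would satisfy (19), and so define a quadratic invariant $ah+bH+e+u\pi_1\pi_2$ of the excluded kind. Hence $Y$ is rational.

*Step 2: the poles of $u$.* Let $u=u_0n^{-l}+\cdots$, with $l\ge1$, near a generic point of a curve $n=0$.

Suppose that $n=\eta-\eta_0$. By (17), $W=W_0n^{-m}+\cdots$ with $m>l$. By (16), $a=2W_0n^{-m}+\cdots$. The leading coefficient of (19) is then
$$u_0W_0\,[m(m+1)+3lm+2l(l+1)]\neq0 .$$
For $n=\xi-\xi_0$, the pole of $a$ has order less than $l$, and we get the opposite coefficient. So $n_\xi n_\eta\ne0$.

Equations (17) and (18) now give $(\xi^2+c)n_\xi^2=(\eta^2-c)n_\eta^2$. If $n_\xi^2+n_\eta^2=0$, the curve lies in $\rho=0$. Otherwise $W$ has a pole of order exactly $l$, and $a=-2u_0(n_\eta/n_\xi)n^{-l}+\cdots$. The leading coefficient of (19) is
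$$3l(2l+1)\,u_0W_0\,(n_\eta^2-n_\xi^2).$$
The curve is then a straight line $\xi\pm\eta=\text{const}$ on which $\xi^2-\eta^2=-2c$. This forces $c=0$ and $\xi\pm\eta=0$.

Thus $u$ has poles only on $\xi^4=\eta^4$, and only on $\rho=0$ if $c\ne0$. The same holds for its homogeneous components.

*Step 3: the value of $u$.* The leading terms of $W$ and $a$ are $\xi^{10}+\eta^{10}$ and $2\eta^{10}$. By (17)–(19), the leading component $u_*$ of $u$ satisfies
$$(\theta_\xi-\theta_\eta)(\theta_\xi+\theta_\eta+2)u_*=0,\qquad \xi^8(\theta_\xi+5)(\theta_\xi+9)u_*=\eta^8(\theta_\eta+5)(\theta_\eta+9)u_* .$$
If its degree in $(\xi,\eta)$ is not $-2$, the first equation makes it a multiple of $(\xi\eta)^n$. The second gives $n=-5$ or $-9$, contrary to Step 2.

In degree $-2$, the second equation is a second order ODE in $\eta/\xi$, with the two solutions $\xi^3\eta^3/(\xi^4\mp\eta^4)^2$. Step 2 leaves only the upper sign, and shows that $c=0$. By (18), every further component of $u$ is then a multiple of a negative power of $\xi\eta$, hence zero. Therefore
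$$u=\frac{16\alpha\,\xi^3\eta^3}{(\xi^4-\eta^4)^2}=\frac{\alpha}{(\xi-\eta)^2}-\frac{\alpha}{(\xi+\eta)^2}-\frac{4\alpha\,\xi\eta}{\rho^2},\qquad\alpha\neq0 .$$
The last term is harmonic. So (17) gives $V=S+\alpha/x^2$, with $(\rho S)_{\xi\eta}=0$.

*Step 4: the value of $S$.* The homogeneous components of $S$ are rational in $x,y$, so they are multiples of the potentials
$$R_n=\frac{\xi^{2n+2}+(-1)^n\eta^{2n+2}}{\rho},$$
introduced in [15] for $n\ge0$. Write $S=\sum_{n\le4}s_nR_n$. Then $T+S$ has the invariant $k_S=Lp_y+U$, where $U=\sum s_ny^2R_{n-1}$ and $U_x=yS_y$. Put
$$K^*=k_S^2+2\alpha\,\frac{y^2p_y^2}{x^2}.$$
Along the flow of $H$,
$$\dot k_S=\frac{2\alpha yp_y}{x^3},\qquad \dot K^*=\frac{4\alpha yp_y}{x^3}\,(U-xU_x). \tag{20}$$

The difference $K-K^*$ has degree at most two. Its quadratic part is a Killing tensor with no term in $\pi_1\pi_2$, hence a combination of $Lp_y$ and $T$. So $K=K^*+2c_1k_S+c_2H+D(x,y)$. By (20), $D_x=0$, and $(U+c_1-xU_x)/x^3$ depends on $y$ only. Thus $U+c_1$ contains only the powers $x$ and $x^3$.

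For $n\neq0$, $R_{n-1}$ is a polynomial in $x$ of degree exactly $|n|-1$. Also $R_{-1}=0$. Hence only $n=0,\pm2,\pm4$ occur in $S$. Since
$$R_4=V_0,\qquad R_2=4x^2+y^2,\qquad R_{-2}=y^{-2},\qquad R_{-4}=(4x^2+y^2)y^{-6},$$
this is (4).

Conversely, for the potential (4) we have $U=(y^2-\delta y^{-6})(8x^3+4xy^2)+2x(\Omega y^2-\beta y^{-2})$, and (20) shows that
$$K=(Lp_y+U)^2+2\alpha\,\frac{y^2p_y^2}{x^2}+16\alpha\Big(y^4+\frac{\delta}{y^4}\Big)$$
is a first integral. The separable potentials of the Theorem have their classical quadratic invariants, which are algebraic. This ends the proof of the Theorem. ∎

## 8. Conclusion, remaining work

For the three Hamiltonians integrated in [2], the problem of completeness under rational terms of lower degree is now solved in the Liouville sense. The three cases share two features.

1. An algebraic second invariant exists only if one of degree two or four exists.
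2. Apart from the Cartesian and parabolic separable potentials, only the finitely many terms displayed in (2)–(4) are allowed.

Two questions are not settled here.

1. We have not treated the three cubic cases or the case 1:2:1. The cubic cases look accessible to the same method. The case 1:2:1 has noncompact complex tori, and needs a substitute for Lemma 2.
2. The expansion at infinity in section 5 requires an algebraic invariant. We do not know whether a transcendental meromorphic invariant can exist outside the list of the Theorem.
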